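# Gorenstein Curves with Almost No Torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct reduced Gorenstein curve singularities in characteristic 0 whose module of Kähler differentials has torsion of length $\delta^{o(1)}$, where $\delta$ is the degree of singularity. The classical cases of Berger's Conjecture give length at least $\delta$. We compute the miniversal deformations of these curves, and find that they are rigid to any prescribed order. We deduce that the smallest component of the moduli stack of integral Gorenstein curves of genus $g$ has dimension asymptotic to $g$, rather than $3g$.

Let $R$ be a reduced curve singularity over a field $k$ of characteristic 0, with maximal ideal $M$ and normalization $S$, and put $\delta=\dim S/R$. Berger's Conjecture [B] predicts that the torsion submodule $\tau(R)$ of $\Omega_R$ is nonzero. The Gorenstein case is of special interest, because there $\tau(R)$ is dual to the space $T^1(R)$ of first order deformations. In that case the conjecture says that no Gorenstein curve singularity is rigid.

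For complete intersections, Berger proved much more than nonvanishing. He showed that equality holds in

$$\dim \tau(R)\ \ge\ \delta+\dim\operatorname{coker}(\Omega_R\to\Omega_S).\tag{$*$}$$

When $R$ is Gorenstein, the right side is Deligne's number, the dimension of any smoothing component of $R$ ([D], [Gr]). It is natural to hope that some form of $(*)$ explains the conjecture. Our main result is that no bound $\dim\tau(R)\ge c\,\delta^{\epsilon}$ holds for Gorenstein curves, for any $c,\epsilon>0$.

**Main Theorem 0.1.** *Let $q$ be a prime power and $d\ge2$. Let $r$ be the number of subspaces of $\mathbf F_q^d$, and put $n=1+(q^d-1)/(q-1)$. There is a Gorenstein curve $R=R(d,q)$, a union of $r$ lines through the origin spanning $\mathbf A^n$, such that*

$$\delta=\frac{dr}{2}\qquad\text{and}\qquad \tau(R)\cong\Lambda^2(M/M^2).$$

*In particular, if $q=2$ and $d\ge4$ then $\dim\tau(R)\le 2^{4\sqrt{\log_2\delta}}$.*

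Since the torsion controls deformations, this has global consequences. For $k$ algebraically closed, let $\mathcal G_g$ be the moduli stack of integral projective Gorenstein curves of arithmetic genus $g$. The smooth curves lie on a component of dimension $3g-3$.

**Theorem 0.2.** *Let $m(g)$ be the least dimension of an irreducible component of $\mathcal G_g$. Then*

$$g-3\ \le\ m(g)\ \le\ g+O\big(g/\sqrt{\log g}\big).$$

*Moreover, for each real $\lambda\in[1,3]$, the stack $\mathcal G_g$ has a generically smooth component of dimension $(\lambda+o(1))g$.*

The inequality $(*)$ is known for almost complete intersections ([B]), for smoothable curves ([Ba]), and in the linkage class of a complete intersection ([HW]); see the survey [B2]. Arguments with Artinian quotients, such as those of Cortiñas, Geller and Weibel [CGW] and of Huneke, Maitra and Mukundan [HMM], produce torsion without comparing it with $\delta$.

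Since Mumford [Mu], non-smoothable curves have mostly been found by exhibiting too *many* moduli ([Gr], [St], [Bo]). In the other direction, Stevens [St] gives a non-Gorenstein union of ten lines in $\mathbf A^6$ whose deformation space has dimension 15, while its Deligne number is 20. There $\delta=13$. We know of no earlier reduced curve singularity with $\dim T^1<\delta$.

Besides Theorems 0.1 and 0.2, we prove the following.

1.5 There are Artinian Gorenstein local algebras $A$ with $\dim A-\dim\Omega_A$ arbitrarily large.

2.2 For $d\ge4$, the miniversal deformation of $R(d,q)$ is an explicit family over the space of alternating forms on $M/M^2$.

2.3 For every $N$, some Gorenstein curve singularity has all of its deformations trivial to order $N$.

We do not settle Berger's Conjecture for Gorenstein curves, nor the existence of rigid curves. Our curves are graded, and the Euler differentials of [CGW, 1.5] give every graded curve at least $\binom n2$ dimensions of torsion. The point of 0.1 is that this minimum is attained when $\delta$ is far larger.

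**Examples 0.3:** Here are the invariants of $R(d,2)$. The right side of $(*)$ equals $2\delta-r+1$.

| $d$ | $n$ | $r$ | $\delta$ | $2\delta-r+1$ | $\dim\tau(R)$ |
|---|---|---|---|---|---|
| 2 | 4 | 5 | 5 | 6 | 6 |
| 3 | 8 | 16 | 24 | 33 | 28 |
| 4 | 16 | 67 | 134 | 202 | 120 |
| 6 | 64 | 2825 | 8475 | 14126 | 2016 |
| 8 | 256 | 417199 | 1668796 | 2920394 | 32640 |

For $d=2$ we get the cone over five general points of $\mathbf P^3$. For $d=3$ we get the cone over a self-associated set of points, the type of curve used in [St] to obtain non-smoothable Gorenstein singularities.

The ring $R(d,q)$ comes from combinatorics. It is the Rees algebra of Solomon's Möbius algebra [So] of the lattice of subspaces, filtered by dimension. Its Artinian reduction is the graded Möbius algebra of [MN] and [HuW], which Maeno and Numata proved to be Gorenstein [MN]. What is new here is the computation of its differentials and deformations.

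Section 1 constructs the curves and derives the Main Theorem from one identity in $\Omega_R$, Theorem 1.2. Section 2 treats deformations and proves Theorem 0.2. The identity itself is proved in section 3.

*Notation:* The field $k$ has characteristic 0, and $\Omega_R$ means $\Omega_{R/k}$. For graded $R$ we grade $\Omega_R$ by $\deg(df)=\deg f$. Subspaces of $\mathbf F_q^d$ of dimension 1 and 2 are called *points* and *lines*.

## §1. Reduction to Degree Three.

Let $\mathcal L$ be the set of subspaces of $E=\mathbf F_q^d$. Form the graded rings

$$S=\prod_{W\in\mathcal L}k[t]\ \subset\ K=\prod_{W\in\mathcal L}k[t,t^{-1}],\qquad \deg t=1.$$

For $U\in\mathcal L$, let $\chi_U\in S_0$ have $W$-component 1 if $U\subseteq W$, and 0 otherwise. By triangularity the $\chi_U$ form a basis of $S_0$. The elements $e_U=t^{\dim U}\chi_U$ satisfy

$$e_Ue_{U'}=t^{\dim(U\cap U')}\,e_{U+U'}.\tag{1.0}$$

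**Definition:** $R=R(d,q)$ is the graded subalgebra $\bigoplus_U k[t]\,e_U$ of $S$. We write $V=R_1$ and $M=\bigoplus_{j>0}R_j$.

If the points $p_1,\dots,p_i$ are independent and span $U$, then $e_U=e_{p_1}\cdots e_{p_i}$. Hence $R$ is generated by $V$. A basis of $V$ consists of $t$ and the $e_p$, so $\dim V=n$.

**Proposition 1.1:** *$R$ is a reduced Gorenstein curve with normalization $S$, and $\delta=dr/2$.*

**Proof:** The space $R_j$ has as a basis the $t^j\chi_U$ with $\dim U\le j$. Thus $R_j=S_j$ for $j\ge d$, and $S$ is the normalization. There are equally many subspaces of dimensions $i$ and $d-i$, so $\delta=\sum_U\dim U=dr/2$.

For $W$ of codimension $c$, put $\mu_W=(-1)^cq^{c(c-1)/2}$. This is the value $\mu(W,E)$ of the Möbius function of $\mathcal L$, so

$$\sum_{W\supseteq U}\mu_W=0\qquad\text{for all }U\ne E.$$

For $f\in K$, let $\rho(f)$ be the coefficient of $t^{d-1}$ in $\sum_W\mu_Wf_W$. The displayed identity gives $\rho(R)=0$.

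Since no $\mu_W$ vanishes, $(f,g)\mapsto\rho(fg)$ is a perfect pairing between $K_j$ and $K_{d-1-j}$. The subspaces $R_j$ and $R_{d-1-j}$ are orthogonal, and their dimensions add up to

$$\#\{U:\dim U\le j\}+\#\{U:\dim U\ge j+1\}=r.$$

Therefore

$$R=\{f\in K:\rho(fR)=0\}.\tag{1.1.1}$$

Now $\rho(f)$ is the sum of the residues of $f\eta$, where $\eta=(\mu_Wt^{-d}\,dt)_W$. By Rosenlicht's description of the dualizing module ([Se, IV.9]), (1.1.1) says that $\omega_R=R\eta$. So $R$ is Gorenstein. ∎

Everything else rests on the next result, whose proof occupies §3.

**Theorem 1.2:** *For all $x,y,z\in V$ we have $xy\,dz=xz\,dy$ in $\Omega_R$.*

**Proof of the Main Theorem 0.1:** Let $\varepsilon:\Omega_R\to M$ be the $R$-linear surjection with $\varepsilon(df)=jf$ for $f\in R_j$. The map $\Omega_R\to\Omega_S$ sends $\alpha$ to $\varepsilon(\alpha)\,dt/t$, so $\tau(R)=\ker\varepsilon$. Note that $\varepsilon$ is injective on $dR$. We examine $\Omega_R$ one degree at a time.

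In degree 1 we have $(\Omega_R)_1=dV$.

In degree $j\ge3$, the space $(\Omega_R)_j$ is spanned by the elements $x_1\cdots x_{j-1}\,dx_j$ with $x_i\in V$. By 1.2 such an element is symmetric in $x_1,\dots,x_j$, so it equals $d(x_1\cdots x_j)/j$. Thus $(\Omega_R)_j=dR_j$, and there is no torsion in degree $j$.

For degree 2, write $R=\operatorname{Sym}(V)/I$. The ideal $I$ contains no linear forms, so $(\Omega_R)_2=(V\otimes V)/dI_2$. The map $d$ identifies $\operatorname{Sym}^2V$ with the symmetric tensors. Hence $(\Omega_R)_2=dR_2\oplus\Lambda^2V$, where $x\wedge y$ stands for $x\,dy-y\,dx$. These last elements are killed by $\varepsilon$. Altogether,

$$\Omega_R=dR\oplus\tau(R),\qquad \tau(R)=\Lambda^2V.\tag{1.3}$$

Finally, let $q=2$ and $d\ge4$. Then $n=2^d$, so $\dim\tau(R)<2^{2d}$. There are at least $2^{i(d-i)}$ subspaces of dimension $i$. Taking $i=\lfloor d/2\rfloor$ gives $\delta\ge2r\ge2^{d^2/4}$, so $2d\le4\sqrt{\log_2\delta}$. ∎

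We record two consequences for Artinian algebras. By [CGW, 2.16], the cyclic homology group $HC_1(A)=\Omega_A/dA$ bounds the torsion of a subalgebra $A$ of a principal ideal algebra. For quotients of $R$, this group is as small as the embedding dimension allows.

**Corollary 1.4:** *For every ideal $J\subseteq M^2$ we have $HC_1(R/J)\cong\Lambda^2V$.*

**Proof:** There are surjections $HC_1(R)\to HC_1(R/J)\to HC_1(R/M^2)$. The first group is $\Lambda^2V$ by (1.3), and so is the last by [CGW, 3.2]. ∎

The counting method of Güttes (see [B2, §3]) finds torsion by comparing $\dim\Omega_A$ with $\dim A$ for an Artinian reduction $A$. If $A$ is local and positively graded, then $\dim\Omega_A\ge\dim A-1$. Without a grading this fails badly.

**Application 1.5:** *There are Artinian Gorenstein local algebras $A$ for which $\dim A-\dim\Omega_A$ is arbitrarily large.*

**Proof:** Localize $R(d,2)$ at $M$, choose a line $L$, and put $f=t+e_L$ and $A=R/fR$. Since $f$ has order 1 on every branch, $A$ is Gorenstein of dimension $r$.

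We have $\Omega_A=\Omega_R/(f\Omega_R+R\,df)$. Applying $\varepsilon$, we see that the quotient of $\Omega_A$ by the image of $\tau(R)$ is $M/J$, where $J=fM+(t+2e_L)R$. The ideal $J$ has codimension at most 1 in $(t,e_L)$, so $\dim M/J\le\dim R/(t,e_L)$.

By (1.0), the ideal generated by $e_L$ in $R/tR$ has as a basis the $e_U$ with $U\supseteq L$. If $r'$ is the number of such $U$, then

$$\dim A-\dim\Omega_A\ \ge\ r'-\binom n2\ \ge\ 2^{\lfloor(d-2)^2/4\rfloor}-2^{2d}.$$

This tends to infinity with $d$. ∎

## §2. Deformations and Moduli.

We begin by making the standard duality between torsion and deformations explicit for $R=R(d,q)$. Since $K=R[1/t]$ is smooth, the sequence $0\to R\to K\to K/R\to0$ gives an exact sequence

$$\operatorname{Der}(R,K)\to\operatorname{Der}(R,K/R)\to T^1(R)\to0\tag{2.0}$$

(see [St, §1]). The class of a derivation $D$ is represented by the subalgebra of $K[\epsilon]/(\epsilon^2)$ consisting of all $f+\epsilon g$ with $f\in R$ and $g\equiv Df \pmod R$.

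**Lemma 2.1:** *The pairing $\langle D,\,f\,dg\rangle=\rho(f\,Dg)$ identifies $T^1(R)$ with the dual of $\tau(R)$. Thus $T^1(R)$ has dimension $\binom n2$ and is concentrated in weight $d-3$.*

**Proof:** By (1.1.1), $\rho$ identifies $K/R$ with the graded dual of $R$. So $\operatorname{Der}(R,K/R)=\operatorname{Hom}_R(\Omega_R,K/R)$ is the graded dual of $\Omega_R$. Under this duality, derivations of weight $l$ pair with differentials of degree $d-1-l$.

Every map $\Omega_R\to K$ has the form $h\varepsilon$ with $h\in K$. The resulting functionals $\alpha\mapsto\rho(h\,\varepsilon(\alpha))$ are exactly those which factor through $\varepsilon:\Omega_R\to M$, that is, those which vanish on $\tau(R)$. Now apply (2.0) and (1.3). ∎

Suppose now that $d\ge4$. Let $B$ be the affine space of alternating bilinear forms on $V$. Because $S_{d-2}$ is dual to $S_1$, we can choose a linear map $\sigma:V^*\to S_{d-2}$ such that $\rho(\sigma(l)\,y)=l(y)$ for all $y\in V$. For $a\in B$ and $x\in V$, put

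$$\sigma_a(x)=\sigma\big(a(x,-)\big),\qquad x_a=x+\sigma_a(x),$$

and define subspaces of $S$ by

$$M_a=\{x_a:x\in V\}\oplus M^2,\qquad R_a=k\oplus M_a.$$

**Theorem 2.2:** *Let $d\ge4$.*

*(a) The $R_a$ are subalgebras of $S$. They form a flat family over $B$, whose completion at $a=0$ is the miniversal deformation of $R$.*

*(b) Every $R_a$ is Gorenstein, and its tangent cone at $M_a$ is $R$.*

*(c) The family $R_a/M_a^{d-1}$ is trivial over $B$.*

**Proof:** For $x,y\in V$ we have

$$x_ay_a-xy=\big(x\,\sigma_a(y)+y\,\sigma_a(x)\big)+\sigma_a(x)\,\sigma_a(y).$$

The first term lies in $S_{d-1}$, and $\rho$ takes the value $a(y,x)+a(x,y)=0$ on it. By (1.1.1) it lies in $R_{d-1}$. The second term has degree $2d-4\ge d$, so it also lies in $R$. Similarly, $\sigma_a(x)R_j\subseteq S_{j+d-2}=R_{j+d-2}$ for $j\ge2$. Thus

$$x_ay_a\equiv xy \pmod{M^{d-1}},\qquad x_af\equiv xf\pmod{M^{j+d-2}}\quad(f\in M^j,\ j\ge2).\tag{2.2.1}$$

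This shows that $R_a$ is a subalgebra.

The same computation applies to the universal form $a$, and gives a subalgebra of $S\otimes k[B]$. It is free over $k[B]$ and finite over $k[B][t^2]$, and its fibers are the $R_a$. Its restriction to a tangent vector $a$ at the origin is the first order deformation attached to the derivation $D_a:R\to K/R$ which equals $\sigma_a$ on $V$ and vanishes on $k\oplus M^2$. We compute

$$\langle D_a,\ x\,dy-y\,dx\rangle=a(y,x)-a(x,y)=-2a(x,y).$$

By 2.1, the Kodaira–Spencer map $B\to T^1(R)$ is an isomorphism. Since $B$ is smooth, this proves (a).

We next check that $M_aM^j=M^{j+1}$ for $j\ge2$. The left side contains $M^2M^j=M^{j+2}$, and by (2.2.1) the two sides agree modulo $M^{j+2}$. In particular $M_a^2\supseteq M^3$, and then (2.2.1) gives $M_a^2=M^2$. Hence $M_a^j=M^j$ for all $j\ge2$, and (2.2.1) identifies the tangent cone of $R_a$ with $R$. A local ring with a Gorenstein tangent cone is Gorenstein, and $R_a$ is smooth away from $M_a$. This proves (b).

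For (c), take the linear bijection $R\to R_a$ which sends $x\in V$ to $x_a$ and fixes $k\oplus M^2$. By (2.2.1) it is multiplicative modulo $M^{d-1}=M_a^{d-1}$. This too holds for the universal form $a$. ∎

**Corollary 2.3:** *For every $N$ there is a reduced Gorenstein curve singularity with the following property. Each of its formal deformations has a section whose $N$-th infinitesimal neighborhood is a trivial family.*

**Proof:** Take $R(d,q)$ with $d\ge\max(4,N+2)$. Every deformation is induced from the family of 2.2, and we pull back the section defined by $M_a$. ∎

In particular, $R(d,q)$ is not smoothable when $d\ge4$.

**Remark 2.3.1:** Deforming does not remove the remaining torsion: $\dim\tau(R_a)\ge\binom n2-1$ for every $a$. To see this, let $\alpha$ be a linear combination of the forms $x_a\,dy_a-y_a\,dx_a$. Its image in $\Omega_S$ is $df$ for a unique $f\in t^{d-1}S$. If the single linear condition $\rho(f)=0$ holds, then $f\in M^{d-1}$ and $\alpha-df$ is torsion. The image of $\alpha-df$ in $HC_1(R_a/M_a^2)=\Lambda^2V$ recovers $\alpha$.

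For the rest of this section $k$ is algebraically closed. The stack $\mathcal G_g$ is open in the stack of all proper curves, so it is algebraic and locally of finite type ([SP, *Moduli of Curves*]).

Let $C$ be a curve in $\mathcal G_g$, with tangent sheaf $\Theta=\mathcal{H}om(\Omega_C,\mathcal O_C)$. Write $\operatorname{Def}(x)$ for the miniversal base of a singular point $x$. We use the standard local-to-global principle for reduced curves: the miniversal base of $C$ is smooth over $\prod_x\operatorname{Def}(x)$, of relative dimension $h^1(\Theta)$. As $\dim\operatorname{Aut}(C)=h^0(\Theta)$, this gives

$$\dim_C\mathcal G_g=-\chi(\Theta)+\sum_x\dim\operatorname{Def}(x).\tag{2.4}$$

It also shows that $\mathcal G_g$ is smooth at $C$ when all the $\operatorname{Def}(x)$ are smooth.

**Lemma 2.5:** *Let $\tilde g$ be the geometric genus of $C$, and $r_x$ the number of branches at $x$. Then*

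$$-\chi(\Theta)\ \ge\ g-3+2\tilde g+\sum_x(r_x-1).$$

*Equality holds if each singularity is a union of lines through the origin.*

**Proof:** Let $\nu:\tilde C\to C$ be the normalization. Let $\Omega'$ be the image of $\Omega_C$ in $\nu_*\Omega_{\tilde C}$, and $c_x$ the length of the cokernel at $x$. Since $\omega_C$ is invertible, $\Theta=\mathcal{H}om(\Omega'\otimes\omega_C,\omega_C)$. Duality for torsion-free sheaves gives

$$-\chi(\Theta)=\chi(\Omega'\otimes\omega_C)=(2g-2)+(\tilde g-1)-\sum_xc_x.$$

Let $\hat R\subset\hat S$ be the complete local ring at $x$ and its normalization. Every differential on $\hat S$ is exact, and the image of $\Omega_C$ contains $d\hat R$. Hence

$$c_x\le\dim\big(d\hat S/d\hat R\big)=\delta_x-(r_x-1).$$

For a union of lines the image is exactly $d\hat R$, as one sees with the map $\varepsilon$, so equality holds. Now substitute $\sum\delta_x=g-\tilde g$. ∎

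**Proof of Theorem 0.2:** Apply (2.4) and 2.5 at a point lying on only one component. This gives $m(g)\ge g-3$.

Let $g$ be large. Choose $d$ maximal such that $R=R(d,2)$ has $\delta\le\sqrt g$; then $d\ge4$. Each subspace of $\mathbf F_2^{d+1}$ is the row space of a square matrix, so maximality gives $\sqrt g<(d+1)2^{(d+1)^2}$. Thus $1/d=O(1/\sqrt{\log g})$.

Let $0\le i\le g/\delta$ be an integer. By pinching disjoint finite subsets of $\mathbf P^1$ ([Se, Ch. IV]), we form an integral curve $C_i$ with $i$ singularities isomorphic to that of $R$, and with $g-i\delta$ nodes. It has arithmetic genus $g$. By 2.2 it is a smooth point of $\mathcal G_g$.

A node has two branches and a one-dimensional miniversal base. So (2.4) and 2.5 show that the component through $C_i$ has dimension

$$g-3+i\Big(r-1+\tbinom n2\Big)+2(g-i\delta).\tag{2.6}$$

We have $r/\delta=2/d$ and $\binom n2/\delta\le2^{2d-d^2/4}$. For $i=\lfloor g/\delta\rfloor$, the number (2.6) is therefore at most

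$$g+g\big(2/d+2^{2d-d^2/4}\big)+2\sqrt g\ =\ g+O\big(g/\sqrt{\log g}\big).$$

For $i=0$ it equals $3g-3$, and consecutive values differ by $O(\sqrt g)$. This proves the last assertion. ∎

## §3. Differentials of Degree Three.

It remains to prove Theorem 1.2. The identity involves only three generators, so it reduces to the cases $d=2$ and $d=3$. These need different arguments.

**Lemma 3.1:** *Theorem 1.2 holds when $d=2$.*

**Proof:** There are $r=q+3\ge5$ branches. Number them, and let $1_i\in S_0$ be the corresponding idempotents. By (1.1.1), $V$ consists of all $z\in S_1$ with $\sum\mu_iz_i=0$. For $i\ne j$ put

$$u_{ij}=t\,(1_i/\mu_i-1_j/\mu_j)\in V,\qquad s_i=t^21_i/\mu_i^2.$$

The $s_i$ form a basis of $R_2=S_2$. If $i,j,h$ are distinct, then $u_{ij}u_{ih}=s_i$. If the pairs $\{i,j\}$ and $\{l,m\}$ are disjoint, then $u_{ij}u_{lm}=0$.

We claim that $s_i\,dz=0$ whenever $z\in V$ has $z_i=0$. Such a $z$ is a linear combination of the $u_{lm}$ with $l,m\ne i$, so we may assume $z=u_{lm}$. As $r\ge5$, we can choose distinct $j,h$ outside $\{i,l,m\}$. Differentiating $u_{ih}u_{lm}=0$ gives

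$$s_i\,du_{lm}=u_{ij}u_{ih}\,du_{lm}=-u_{ij}u_{lm}\,du_{ih}=0.$$

It follows that $(\Omega_R)_3$ is spanned by the $r$ elements $s_i\,dt$. Their images in $\Omega_S$ are linearly independent, so $(\Omega_R)_3$ injects into $\Omega_S$. Since $xy\,dz-xz\,dy$ maps to zero there, it vanishes. ∎

For $d=3$ we need a fact about functions on a finite projective plane. It is a finite analogue of Gleason's theorem on frame functions [Gl]. Similar statements occur in the theory of states on finite quantum logics, and this one may well be known there. We write $ab$ for the line through the points $a$ and $b$.

**Lemma 3.2:** *Let $\varphi(L,p)$ be defined for all lines $L$ and points $p\notin L$ of a finite projective plane, with values in a $\mathbf Q$-vector space. Suppose that*

$$\varphi(bc,a)+\varphi(ca,b)+\varphi(ab,c)=0\tag{3.2.1}$$

*for all noncollinear $a,b,c$. Then $\varphi=0$.*

**Proof:** Fix a point $p$. Let $X$ be the set of lines missing $p$, and define $F$ on $X$ by $F(L)=\varphi(L,p)$. We first show that $F$ is constant.

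Choose three lines $N_1,N_2,N_3$ through $p$, and put $a_i(L)=L\cap N_i$. For $i\ne j$, the map

$$(a_i,a_j):X\to(N_i-\{p\})\times(N_j-\{p\})$$

is a bijection. Applying (3.2.1) to the triangle $p,\,a_i(L),\,a_j(L)$ gives

$$F(L)=-\varphi\big(N_j,a_i(L)\big)-\varphi\big(N_i,a_j(L)\big).$$

So for each pair $i\ne j$, the function $F$ is the sum of a function of $a_i$ and a function of $a_j$.

Let $\pi_i$ denote averaging over the fibers of $a_i$, and $\pi$ averaging over all of $X$. The operator $\pi_i$ fixes functions of $a_i$. By the bijection above, it agrees with $\pi$ on functions of $a_j$ for $j\ne i$. The pair $\{1,2\}$ therefore gives

$$F=\pi_1F+\pi_2F-\pi F.$$

The pair $\{2,3\}$ gives $\pi_1F=\pi F$, and the pair $\{1,3\}$ gives $\pi_2F=\pi F$. Hence $F$ is constant.

We may now write $\varphi(L,p)=f(p)$, and (3.2.1) becomes $f(a)+f(b)+f(c)=0$. Given points $c$ and $c'$, choose $a\ne b$ on a line missing both. Comparing the two triangles gives $f(c)=f(c')$. So $f$ is constant and $3f=0$. ∎

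**Proposition 3.3:** *Let $d=3$. If the points $a,b,c$ span $E$, then $e_ae_b\,de_c=\frac13\,de_E$.*

**Proof:** For $p\notin L$, put

$$\varphi(L,p)=e_L\,de_p-\tfrac13\,de_E\in\Omega_R.$$

By (1.0), every triangle $a,b,c$ satisfies $e_{ab}=e_ae_b$ and $e_E=e_ae_be_c$. The Leibniz rule for $de_E$ is then exactly (3.2.1). By 3.2, $\varphi=0$. ∎

**Proof of Theorem 1.2:** Both sides are trilinear, so we may assume that each of $x,y,z$ is either $t$ or some $e_p$. Let $U$ be the span of the points which occur. If $\dim U<2$, enlarge $U$ to dimension 2.

By (1.0), the subalgebra $R_U=\bigoplus_{U'\subseteq U}k[t]\,e_{U'}$ is isomorphic to $R(\dim U,q)$, and it contains $x,y,z$. It suffices to prove the identity in $\Omega_{R_U}$, which maps to $\Omega_R$.

If $\dim U=2$, this is Lemma 3.1. If $\dim U=3$, then $x,y,z$ correspond to three independent points, and by 3.3 both sides equal $\frac13\,de_U$. ∎
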